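\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{Exact flow equation for composite operators with arbitrary scale dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact one-loop flow equation for partially bosonized fermionic theories in which the composite operator may depend arbitrarily on the scale. The change of the composite field is specified in terms of the sources. For any finite number of modes and any coupling strength we construct a convergent functional integral that solves the flow on all scales and preserves the fermionic correlation functions. The equation can absorb purely fermionic vertices of every order. We also prove that the usual prescription for dynamical hadronization, started from a Hubbard-Stratonovich action with finite cutoffs, has no such representation in the Nambu-Jona-Lasinio model.
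\end{abstract}

\maketitle

Bound states and order parameters of fermionic systems are conveniently described by bosonic fields. A Hubbard-Stratonovich transformation \cite{HS} introduces these fields at one scale, but fluctuations regenerate the fermionic interactions below that scale. Gies and Wetterich \cite{GW} proposed to absorb them continuously during the flow of the effective average action \cite{CW}. This flowing bosonization, also called dynamical hadronization, reduces the Fierz ambiguity \cite{JW} and has become a standard tool for QCD \cite{FPR,Recent}.

One would like such a scheme to have three properties. The flow equation should be closed and have a simple one-loop form. The composite field should be flexible enough to absorb the interactions that are generated. Finally, the solution should be known to come from a functional integral for the original theory. The scheme of Ref.\ \cite{GW} changes variables in the effective action and loses the first property through connection terms \cite{FW}.

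Floerchinger and Wetterich \cite{FW} obtained the first and the third property from a scale-dependent Hubbard-Stratonovich transformation. Their composite operator is fixed up to linear mixing of its components, and only a field-independent Gaussian kernel $Q$ flows. One can then absorb four-fermion vertices that factorize into two Yukawa vertices, which is useful for bound state problems \cite{F}. No freedom is left for other quartic structures, or for vertices with six or more fermions.

Pawlowski's generalized flow equation \cite{P} has the first two properties and underlies most recent work \cite{FPR,Recent,Essential,PIRG,OpPIRG}. One prescribes the expectation value of the scale derivative of the composite operator as a function of the mean fields. This presupposes that an operator with that expectation value exists. Wetterich \cite{W24} has stressed that for nonlinear prescriptions its existence is not guaranteed and no simple construction is known. Ihssen and Pawlowski \cite{PIRG} formulated local and global existence conditions, and argued that they can be met within systematic expansion schemes.

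In this letter we give a scheme with all three properties. It contains the equation of Ref.\ \cite{FW} and removes the restriction on the composite operator. It is a realization of the general form of Ref.\ \cite{P} for which the existence problem can be solved nonperturbatively and on all scales. For the prescription in common use we show that the same problem can fail to have a solution. All proofs are for a finite number of modes, as on a finite lattice. We make no claim about the continuum or infinite-volume limit.

\subsection{Scale-dependent fields and sources}

We begin by rewriting the generalized flow equation in a way that shows where the difficulty lies. Consider an even action $S_\psi$ for an even number $N$ of Grassmann variables $\tilde\psi_\alpha$, and add $n$ real variables $\tilde\varphi_\epsilon$. A \emph{weight} $\rho[\tilde\psi,\tilde\varphi]$ is an even polynomial in $\tilde\psi$ whose coefficients, multiplied by $e^{j\tilde\varphi}$, are absolutely integrable for every real $j$. It bosonizes $S_\psi$ if
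\begin{equation}
\int D\tilde\varphi\,\rho[\tilde\psi,\tilde\varphi]=e^{-S_\psi[\tilde\psi]}.
\label{marginal}
\end{equation}
With $\tilde\Phi=(\tilde\psi,\tilde\varphi)$, sources $J=(\eta,j)$ and the cutoff $R_k=\text{diag}(R_k^\psi,R_k^\varphi)$ we define
\begin{equation}
Z_k[J]=e^{W_k[J]}=\int D\tilde\Phi\,\rho_k\,
e^{-\frac12\tilde\Phi R_k\tilde\Phi+J\tilde\Phi}.
\label{Z}
\end{equation}
The cutoffs are finite and continuously differentiable for $0\le k\le\Lambda$. They vanish at $k=0$, and $R_k^\varphi$ is real, symmetric and nonnegative. For every weight, $Z_k$ is an entire function of $j$.

The mean fields are $\Phi=(\psi,\varphi)=\delta_JW_k$, with all derivatives acting from the left. The flowing action
\begin{equation}
\Gamma_k[\Phi]=J\Phi-W_k[J]-\tfrac12\Phi R_k\Phi
\end{equation}
is defined locally, wherever $Z_k[0,j]\neq0$ and $W_k^{(2)}$ is invertible. Equations for $\Gamma_k$ refer to this domain. There $G=W_k^{(2)}=(\Gamma_k^{(2)}+R_k)^{-1}$, with $G_{A\sigma}=\delta\Phi_A/\delta j_\sigma$, and
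\begin{equation}
\eta=-\frac{\delta\Gamma_k}{\delta\psi}-R_k^\psi\psi,\quad
j=l+R_k^\varphi\varphi,\quad
l=\frac{\delta\Gamma_k}{\delta\varphi}.
\label{sources}
\end{equation}

The generalized flow equation \cite{P} reads
\begin{equation}
\partial_k\Gamma_k=\frac12\text{STr}\{G\,\partial_kR_k\}
-l_\epsilon v_\epsilon
+(R_k^\varphi)_{\epsilon\sigma}G_{A\sigma}
\frac{\delta v_\epsilon}{\delta\Phi_A},
\label{general}
\end{equation}
where $v$ stands for the expectation value of the scale derivative of the composite operator. If this derivative is a fermion bilinear, $v$ contains $G$ and the last term has two loops. One therefore usually postulates that $v$ is a bilinear in the \emph{mean} fields \cite{FPR}.

By the chain rule, the last term in Eq.\ \eqref{general} is a derivative of $v$ with respect to $j$ at fixed $\eta$. We introduce the commuting operators
\begin{equation}
D_\epsilon=j_\epsilon-(R_k^\varphi)_{\epsilon\sigma}\frac{\delta}{\delta j_\sigma}.
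\end{equation}
For any function $u[J]$ they obey
\begin{equation}
Z_k^{-1}D_\epsilon(Z_ku)=l_\epsilon u
-(R_k^\varphi)_{\epsilon\sigma}\frac{\delta u}{\delta j_\sigma}\Big|_\eta .
\label{Did}
\end{equation}
Together with
\begin{equation}
\partial_k\Gamma_k|_\Phi=-\partial_kW_k|_J-\tfrac12\Phi(\partial_kR_k)\Phi
\label{legendre}
\end{equation}
this shows that Eq.\ \eqref{general} is equivalent to
\begin{equation}
\partial_kZ_k=-\tfrac12\delta_J(\partial_kR_k)\delta_JZ_k+D_\epsilon(Z_kv_\epsilon).
\label{generalZ}
\end{equation}

For $v\sim\psi\psi$ one has $Z_kv\sim(\delta_\eta Z_k)(\delta_\eta Z_k)/Z_k$. This can have poles at complex zeros of the partition function, which no weight can produce. For $v\sim\eta\eta$, in contrast, Eq.\ \eqref{generalZ} is linear and the last term of Eq.\ \eqref{general} vanishes. The two choices serve the same purpose, since to lowest order $\psi$ is the fermion propagator applied to $\eta$. Our construction builds on this observation.

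\subsection{Source-dependent bosonization}

Let $Q_k$ be real, symmetric, positive definite and continuously differentiable in $k$. At $k=\Lambda$ we use the Hubbard-Stratonovich weight for even operators $O_{\Lambda,\epsilon}[\tilde\psi]$,
\begin{equation}
\rho_\Lambda=\sqrt{\det\frac{Q_\Lambda}{2\pi}}\;
e^{-S_\psi-\frac12(\tilde\varphi-O_\Lambda)Q_\Lambda(\tilde\varphi-O_\Lambda)}.
\label{HSweight}
\end{equation}
In the notation of Ref.\ \cite{FW} one has $O=Q^{-1}\chi$. Below $\Lambda$ we require
\begin{eqnarray}
\nonumber
\partial_kZ_k&=&\Big[-\tfrac12\delta_J(\partial_kR_k)\delta_J
+\tfrac12D(\partial_kQ^{-1})D\\
&&\quad+D_\epsilon Y_\epsilon\Big]Z_k,
\label{linear}
\end{eqnarray}
with a Grassmann-even kernel
\begin{equation}
Y_\epsilon=b_\epsilon[\eta,j]+a_{\epsilon A}[\eta,j]\frac{\delta}{\delta J_A}.
\label{Y}
\end{equation}
Here $a$ and $b$ are polynomials whose coefficients are continuous in $k$. The case $Y=0$ is that of Ref.\ \cite{FW}.

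For a monomial in $Y$, let $d$ be the total number of factors $j$ and $\delta_j$. Let $f$ be the number of factors $\eta$ minus the number of factors $\delta_\eta$. We call $Y$ \emph{admissible} if every monomial obeys
\begin{equation}
d\le f.
\label{admissible}
\end{equation}
The size of the coefficients is not restricted. The most important example is
\begin{equation}
Y_\epsilon=b_\epsilon[\eta]+\tfrac12M_{\epsilon\sigma}[\eta]D_\sigma,
\qquad M[0]=0,
\label{bM}
\end{equation}
with otherwise arbitrary even polynomials $b$ and $M=M^T$.

\subsection{Functional integral}

We now prove the following statement. \emph{For every admissible kernel there are weights $\rho_k$, defined for all $0\le k\le\Lambda$ and with Gaussian decay in $\tilde\varphi$, that start from $\rho_\Lambda$, obey Eq.\ \eqref{marginal} and solve Eq.\ \eqref{linear}.}

Denote by $Z_k^0$ the integral \eqref{Z} with $R_k^\varphi$ omitted. The replacement $\rho\to-\delta\rho/\delta\tilde\varphi$ multiplies $Z_k^0$ by $j$ and acts as $D$ on $Z_k$. The operators $\delta_j$, $\eta$ and $\delta_\eta$ correspond to the same changes of $\rho$ for both integrals. We write
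\begin{equation}
Z_k^0=e^{\frac12jQ_k^{-1}j}P_k[\eta,j].
\label{Z0}
\end{equation}
An operator on $Z_k$ is then translated into an operator on $P_k$ by
\begin{equation}
\delta_j\to\delta_j+Q_k^{-1}j,\quad
j\to j+R_k^\varphi(\delta_j+Q_k^{-1}j).
\end{equation}
This substitution takes $D$ to $j$. It takes $Y$ to an operator $\hat Y$ that may be of higher order but still obeys Eq.\ \eqref{admissible}. The term with $\partial_kR_k^\varphi$ in Eq.\ \eqref{linear} comes from the explicit cutoff in Eq.\ \eqref{Z}, and the term with $\partial_kQ^{-1}$ from the prefactor in Eq.\ \eqref{Z0}. It remains to solve
\begin{equation}
\partial_kP_k=A_kP_k,\qquad A_k=L_k+j_\epsilon\hat Y_\epsilon,
\label{Pflow}
\end{equation}
where $L_k=-\frac12\delta_\eta(\partial_kR_k^\psi)\delta_\eta$.

We use the abbreviations $S_k=S_\psi+\frac12\tilde\psi R_k^\psi\tilde\psi$ and
\begin{equation}
Z_k^\psi[\eta]=\int D\tilde\psi\,e^{-S_k+\eta\tilde\psi}.
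\label{Zpsi}
\end{equation}
We choose the origin of $\tilde\varphi$ such that $O_\Lambda[0]=0$. The initial value $P_\Lambda=\int D\tilde\psi\,e^{-S_\Lambda+\eta\tilde\psi+jO_\Lambda}$ is then a polynomial. The proof uses only that $P_\Lambda$ is a Grassmann-even polynomial with $P_\Lambda[\eta,0]=Z_\Lambda^\psi[\eta]$, so any such initial value is allowed.

Consider the iterative solution $P_k=\sum_{\nu\ge0}P_k^{[\nu]}$,
\begin{equation}
P_k^{[\nu]}=(-1)^\nu\!\!\int\limits_{k<k_1<\dots<k_\nu<\Lambda}\!\!
d^\nu k\;A_{k_1}\cdots A_{k_\nu}P_\Lambda .
\label{Dyson}
\end{equation}
Each $A_k$ is a finite sum of monomials with bounded coefficients. A monomial with $d'$ bosonic factors that raises the degree in $\eta$ by $f$ has either $(d',f)=(0,-2)$, or $d'\le f+1$ and $0\le f\le N$. In both cases
\begin{equation}
d'\le\theta\,(f+2),\qquad\theta=\frac{N+1}{N+2}<1.
\end{equation}
A product of $\nu$ monomials vanishes unless $\sum f\le N$, because there are only $N$ Grassmann sources. A nonvanishing product therefore contains at most $2\theta\nu+N$ bosonic factors. Together with the degree of $P_\Lambda$ in $j$ this gives at most $d_\nu=\lfloor2\theta\nu\rfloor+d_0$, with $d_0$ independent of $\nu$.

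We estimate the terms in the Fock norm \cite{Bargmann},
\begin{equation}
\Big\|\sum_{I,\mu}c_{I\mu}\,\eta^Ij^\mu\Big\|^2=\sum_{I,\mu}|c_{I\mu}|^2\mu!,
\end{equation}
where $I$ and $\mu$ are multi-indices. The operators $\eta$ and $\delta_\eta$ have norm one. On polynomials of degree at most $d$ in $j$, the operators $j$ and $\delta_j$ have norm at most $\sqrt{d+1}$. The integration region in Eq.\ \eqref{Dyson} has volume at most $\Lambda^\nu/\nu!$. Hence
\begin{equation}
\|P_k^{[\nu]}\|\le C^{\nu+1}\frac{\sqrt{d_\nu!}}{\nu!}
=e^{-(1-\theta)\nu\ln\nu+O(\nu)}.
\label{normbound}
\end{equation}
For complex $j$ and $0<\varepsilon\le1$ the Cauchy-Schwarz inequality gives, for each Grassmann component,
\begin{eqnarray}
\nonumber
|P_k^{[\nu]}(j)|^2&\le&\|P_k^{[\nu]}\|^2\sum_{i\le d_\nu}\frac{|j|^{2i}}{i!}\\
&\le&\|P_k^{[\nu]}\|^2\,\varepsilon^{-d_\nu}e^{\varepsilon|j|^2}.
\end{eqnarray}
The factor $\varepsilon^{-d_\nu}$ grows only exponentially with $\nu$. The series therefore converges to an entire function, and for every $\varepsilon>0$
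\begin{equation}
|P_k(j)|\le C_\varepsilon\,e^{\varepsilon|j|^2/2},
\label{growth}
\end{equation}
uniformly in $k$. Cauchy's formula gives bounds of the same form for all $j$-derivatives. We may thus differentiate term by term. The sum solves Eq.\ \eqref{Pflow}, and $\partial_kP_k$ also obeys a bound \eqref{growth}.

For small $\varepsilon$ the Gaussian in Eq.\ \eqref{Z0} dominates, so that $|Z_k^0(u+ip)|\le Ce^{Cu^2-p^2/C}$ for real $u$, $p$ and some $C>0$. We define $\rho_k$ by
\begin{equation}
\int D\tilde\psi\,\rho_k\,e^{-\frac12\tilde\psi R_k^\psi\tilde\psi+\eta\tilde\psi}
=\int\frac{d^np}{(2\pi)^n}e^{-ip\tilde\varphi}Z_k^0[\eta,ip].
\label{rho}
\end{equation}
The Grassmann integral on the left is an invertible linear map of finite dimension. Shifting the contour to $j=ip+\tilde\varphi/(2C)$ shows that $\rho_k$, its $\tilde\varphi$-derivatives and $\partial_k\rho_k$ all have Gaussian decay. This justifies the partial integrations and differentiations above, so that Eq.\ \eqref{linear} holds.

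Finally, at $j=0$ Eq.\ \eqref{Pflow} becomes $\partial_kP_k=L_kP_k$. The functional $Z_k^\psi$ solves the same linear differential equation with the same initial value. Therefore $P_k[\eta,0]=Z_k^\psi[\eta]$, which is Eq.\ \eqref{marginal}. This completes the proof.

We will also need the dependence on the kernel. For two admissible kernels, write the difference of the products in Eq.\ \eqref{Dyson} as $\nu$ terms, each containing one difference of kernels. The same estimates yield
\begin{equation}
|Z_k(Y)-Z_k(Y')|\le C\int_k^\Lambda dk'\,|Y_{k'}-Y'_{k'}|.
\label{Lipschitz}
\end{equation}
Here $|Y|$ is any norm of the coefficients, and $C$ is uniform for bounded kernels and bounded complex $j$.

\subsection{Flowing action}

The kernel acts as $Y_\epsilon Z_k=v_\epsilon Z_k$, with
\begin{equation}
v_\epsilon=b_\epsilon[\eta,j]+a_{\epsilon A}[\eta,j]\,\Phi_A.
\label{v}
\end{equation}
We apply Eq.\ \eqref{Did} to $u=v$. We also apply it to $u=l$, using $DZ_k=lZ_k$ and $\delta l/\delta j=1-R_k^\varphi G_{\varphi\varphi}$. With Eq.\ \eqref{legendre} we arrive at the main result,
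\begin{eqnarray}
\nonumber
\partial_k\Gamma_k&=&\frac12\text{STr}\Big\{G\,
\big(\partial_kR_k-R_k(\partial_kQ^{-1})R_k\big)\Big\}\\
\nonumber
&&-\frac12l(\partial_kQ^{-1})l+\frac12\text{Tr}\{R_k^\varphi\partial_kQ^{-1}\}\\
&&-l_\epsilon v_\epsilon+(R_k^\varphi)_{\epsilon\sigma}
\Big(\frac{\partial v_\epsilon}{\partial j_\sigma}+a_{\epsilon A}G_{A\sigma}\Big).
\label{main}
\end{eqnarray}
The derivative $\partial/\partial j$ acts only on the polynomials in Eq.\ \eqref{v}, and the sources are then replaced by Eq.\ \eqref{sources}. The equation is closed and contains at most one propagator $G$ in each term. Its first two lines are the result of Ref.\ \cite{FW}, up to a constant from the normalization in Eq.\ \eqref{HSweight}.

For the kernel \eqref{bM} we can use that $M[\eta]$ commutes with $D$. With $\mathcal M=\partial_kQ^{-1}+M[\eta]$ one finds
\begin{eqnarray}
\nonumber
\partial_k\Gamma_k&=&\frac12\text{STr}\big\{G\,(\partial_kR_k-R_k\mathcal MR_k)\big\}
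-\frac12l\mathcal Ml\\
&&+\frac12\text{Tr}\{R_k^\varphi\mathcal M\}-l_\epsilon b_\epsilon[\eta].
\label{mainbM}
\end{eqnarray}
The equation of Ref.\ \cite{FW} thus stays exact when its kernel is made field dependent through $\eta$. For $\mathcal M=0$ we are left with
\begin{equation}
\partial_k\Gamma_k=\frac12\text{STr}\{G\,\partial_kR_k\}
-\frac{\delta\Gamma_k}{\delta\varphi_\epsilon}\,b_\epsilon[\eta].
\label{minimal}
\end{equation}
This has the form used in Ref.\ \cite{GW}, with the fermion sources in place of the mean fields. It needs neither connection terms nor a correction of the cutoff insertion, for any $R_k^\varphi$.

We add four remarks on the scope of these equations.

(i) \emph{The composite operator is known, and its scale dependence is arbitrary.} For the kernel \eqref{bM} we define $O_k[\tilde\psi]$ by
\begin{equation}
\int D\tilde\varphi\,\tilde\varphi\,\rho_k=O_k\,e^{-S_\psi}.
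\label{Ok}
\end{equation}
At vanishing bosonic cutoff, an insertion of $\tilde\varphi$ into any fermionic correlation function equals an insertion of $O_k$. Expanding $P_k=Z_k^\psi+jP^{(1)}+\frac12jP^{(2)}j+\dots$ in Eq.\ \eqref{Pflow} gives
\begin{eqnarray}
\nonumber
(\partial_k-L_k)P^{(1)}_\epsilon&=&b_\epsilon Z_k^\psi,\\
(\partial_k-L_k)P^{(2)}_{\epsilon\sigma}&=&b_\epsilon P^{(1)}_\sigma
+b_\sigma P^{(1)}_\epsilon+M_{\epsilon\sigma}Z_k^\psi.
\label{moments}
\end{eqnarray}
Let $\langle\cdot\rangle_\psi$ be the expectation value in Eq.\ \eqref{Zpsi}. Any operator $X_k[\tilde\psi]$ obeys $(\partial_k-L_k)(Z_k^\psi\langle X_k\rangle_\psi)=Z_k^\psi\langle\partial_kX_k\rangle_\psi$. Since $P^{(1)}=Z_k^\psi\langle O_k\rangle_\psi$, the first equation says $b[\eta]=\langle\partial_kO_k\rangle_\psi$. Partial integration turns this into
\begin{equation}
\partial_kO_k=e^{S_k}\,b\big[\delta/\delta\tilde\psi\big]\,e^{-S_k}.
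\label{Oflow}
\end{equation}
The operator follows from the kernel and the classical action by one integration over $k$. No additional functional flow, as used for reconstruction in Ref.\ \cite{OpPIRG}, has to be solved to identify it.

Conversely, if $Z_k^\psi[0]\neq0$ then $\langle\partial_kO_k\rangle_\psi$ is an even polynomial in $\eta$. Every continuously differentiable family $O_k$ therefore arises from an admissible kernel. In addition we may choose
\begin{equation}
M_{\epsilon\sigma}=\langle\partial_kO_\epsilon\,;O_\sigma\rangle_\psi
+\langle O_\epsilon\,;\partial_kO_\sigma\rangle_\psi+\partial_kc_{\epsilon\sigma}.
\end{equation}
The semicolon denotes the connected part, and the field-independent matrix $c_k$ is fixed by $M[0]=0$ and $c_\Lambda=0$. The second equation \eqref{moments} is then solved by $P^{(2)}=Z_k^\psi\langle O_kO_k+c_k\rangle_\psi$. Two insertions of $\tilde\varphi$ equal two insertions of $O_k$, up to the additive term $Q_k^{-1}+c_k$. Higher moments follow from the same recursion, but are in general not powers of $O_k$. In applications one chooses $b$ and reads off $O_k$, since the opposite direction requires fermionic correlation functions.

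(ii) \emph{The form \eqref{Y} is the most general one for invertible $R_k^\varphi$.} Suppose that a term $KZ_k$ is added to the standard flow, where $K$ is an even linear differential operator with polynomial coefficients. Let $K$ be at most of second order, so that no $\Gamma_k^{(3)}$ appears. Suppose also that it preserves $\int D\tilde\varphi\,\rho$ for all smooth $\rho$ of compact support.

We move a factor $\delta_j$ to the left wherever one occurs, replace it by $(R_k^\varphi)^{-1}(j-D)$, and repeat. This yields $K=D_\epsilon Y_\epsilon+\sum_\mu j^\mu K_\mu$, where $Y$ has the form \eqref{Y} and the $K_\mu$ act only on $\eta$. The first term changes $\rho$ by a total derivative. Write $Z_k=\int D\tilde\varphi\,e^{j\tilde\varphi}w[\eta,\tilde\varphi]$. The second term changes $Z_k^0[\eta,0]$ at the rate
\begin{equation}
\sum_\mu\int D\tilde\varphi\,
\Big(\partial_{\tilde\varphi}^\mu e^{\frac12\tilde\varphi R_k^\varphi\tilde\varphi}\Big)K_\mu w .
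\end{equation}
The functions in brackets are linearly independent, as their polynomial prefactors have leading terms $(R_k^\varphi\tilde\varphi)^\mu$. Since $w$ is arbitrary, each $K_\mu$ vanishes on even functions. Hence $KZ_k=D_\epsilon Y_\epsilon Z_k$.

(iii) \emph{The bound \eqref{admissible} cannot be raised for any $f$.} Take $N=f=2m$, $n=1$, $Q=1$, $O_\Lambda=0$ and $R_k^\varphi=0$. Let $R_k^\psi$ be $k$ times an invertible antisymmetric matrix, and let $Z_\Lambda^\psi[0]\neq0$. With $\Omega=\eta_1\cdots\eta_f$, the number $L^m\Omega$ is nonzero. For $\gamma>0$ choose
\begin{equation}
Y=\gamma^{m+1}j^{f+1}\,\Omega/(L^m\Omega).
\end{equation}
Set $z=P_k[0,ip]$ and $s=\Lambda-k$. Repeated use of Eq.\ \eqref{Pflow} gives $\partial_s^iz=(-L)^iP_k|_{\eta=0}$ for $i\le m$, and
\begin{equation}
\partial_s^{m+1}z=(\gamma p^2)^{m+1}z.
\end{equation}
The initial data do not depend on $p$, so $z\simeq Z_\Lambda^\psi[0]\,e^{\gamma p^2s}/(m+1)$ for large $p$. For $\gamma s>1/2$ the function $Z_k[0,ip]=e^{-p^2/2}z$ is unbounded, and no weight exists. Particular kernels beyond the bound can still be harmless. The term with $Q_k>0$ is an example.

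(iv) The map from $\rho_\Lambda$ to $\rho_k$ is linear and acts only on $\tilde\psi$ and $\tilde\varphi$. Other fields, such as gauge fields, can be carried along as parameters if the integrals over them converge for the coefficients of $P_\Lambda$. They contribute their usual loops to Eq.\ \eqref{main}. We do not assert that the map is a pointwise change of variables, or that $\rho_k[0,\tilde\varphi]$ is positive. Neither property is needed for Eq.\ \eqref{marginal}.

\subsection{Flowing bosonization of multi-fermion interactions}

We now use Eq.\ \eqref{minimal}, with $b[0]=0$, to absorb fermionic vertices. Let $\varphi_k$ be a stationary point of $\Gamma_k[0,\varphi]$ with invertible Hessian. The purely fermionic vertices are the terms $V^{(f)}$ of degree $f\ge4$ in $V_k[\psi]=\Gamma_k[\psi,\varphi_k]$. The full Yukawa vertices define bilinears $h_\epsilon[\psi]$ through
\begin{equation}
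l_\epsilon[\psi,\varphi_k]=h_\epsilon[\psi]+O(\psi^4).
\end{equation}
Let $\zeta$ be the linear function of $\eta$ obtained by applying the full regularized fermion propagator at this point. At $\varphi=\varphi_k$ one has $\zeta=\psi+O(\psi^3)$. We expand $b=\sum_{f\ge2}B^{(f)}[\zeta]$ in homogeneous polynomials. The terms of degree $f$ in the flow are
\begin{equation}
\frac{d}{dk}V^{(f)}=\beta^{(f)}-h_\epsilon[\psi]\,B_\epsilon^{(f-2)}[\psi]+U^{(f)}.
\label{triangular}
\end{equation}
Here $U^{(f)}$ is linear in $B^{(2)},\dots,B^{(f-4)}$, and $U^{(4)}=0$. The term $\beta^{(f)}$ collects the standard loop and $l\,\partial_k\varphi_k$. It is determined by $\Gamma_k$ alone, because $b$ vanishes at $\psi=0$ and does not enter $\partial_k\varphi_k$.

The system \eqref{triangular} is triangular. Choose linear projections $\pi_f$ onto the vertices that are to be absorbed, such that
\begin{equation}
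B^{(f-2)}\mapsto\pi_f\big(h_\epsilon B_\epsilon^{(f-2)}\big)
\label{onto}
\end{equation}
is onto the range of $\pi_f$. The conditions $\frac{d}{dk}\pi_fV^{(f)}=0$ can then be solved successively for $B^{(2)},B^{(4)},\dots$, taking the solution of minimal norm in each step. Selected vertices that vanish initially are never generated.

A vertex of any order can be absorbed in this way if it contains \emph{one} Yukawa bilinear as a factor. The other factor may have arbitrary momentum dependence and index structure. By comparison, the tree term of Ref.\ \cite{FW} supplies only the structures $h_\epsilon(\partial_kQ^{-1})_{\epsilon\sigma}h_\sigma$ at fourth order, and nothing independent at higher orders. If the $h_\epsilon$ span all bilinears, one may take $\pi_f=1$ for every $f$.

The kernel now depends on the solution, so we have to check that the procedure is consistent. It has the form $b_k=\mathcal F_k(Z_k)$. The functional $\mathcal F_k$ involves finitely many derivatives of $Z_k$ at the stationary point. That point depends smoothly on $Z_k$ by the implicit function theorem, and the minimal solutions are smooth as long as the maps \eqref{onto} are onto. By Cauchy's formula, $\mathcal F_k$ is therefore locally Lipschitz in the supremum norm on a complex ball of sources $j$.

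Consider continuous kernels on $[\Lambda-\tau,\Lambda]$ with $|b_k|\le|\mathcal F_\Lambda(Z_\Lambda)|+1$. For these, $Z_k-Z_\Lambda=O(\tau)$ uniformly. For small $\tau$ the map $b\mapsto\mathcal F(Z(b))$ thus preserves this set, and by Eq.\ \eqref{Lipschitz} it is a contraction. A unique self-consistent kernel exists. The same argument continues it past any scale at which it is still finite and the stated regularity conditions hold. On the whole interval obtained in this way, the functional integral is given by Eq.\ \eqref{rho}.

For a given set of bosons we have not shown that this interval reaches $k=0$. With bilocal bosons and Eq.\ \eqref{mainbM}, however, \emph{all purely fermionic vertices can be made to vanish on all scales, for any coupling strength}. We only assume that the fermionic flowing action exists, meaning that $Z_k^\psi[0]\neq0$ and the fermion propagator is invertible.

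To see this, take one boson for each pair $\alpha<\beta$, set $e_\epsilon=\eta_\alpha\eta_\beta$ and $Q=1$, and write
\begin{equation}
\ln Z_k^\psi=w_0+w_2[\eta]+\tfrac12e\,\lambda_k[\eta]\,e .
\end{equation}
Here $w_2$ is quadratic, and $\lambda_k$ is a symmetric matrix of even polynomials, continuously differentiable in $k$. For a large constant $\lambda_0$ the binomial series defines
\begin{equation}
\omega_k[\eta]=(\lambda_0+\lambda_k[\eta])^{1/2}e .
\end{equation}
Since $e_\epsilon e_\epsilon=0$, one has $\omega_k^2=e\lambda_ke$. Now put $P_k=Z_k^\psi e^{j\omega_k}$, including at $k=\Lambda$. The expression $P_k^{-1}(\partial_k-L_k)P_k$ has degree at most two in $j$ and vanishes at $j=0$. Its quadratic part is proportional to $(\delta_\eta\omega_k)(\partial_kR_k^\psi)(\delta_\eta\omega_k)$ and vanishes at $\eta=0$. Hence $P_k$ solves Eq.\ \eqref{Pflow} with a kernel of the form \eqref{bM}. The integral over $\tilde\varphi$ is Gaussian, and up to a constant
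\begin{equation}
\Gamma_k=\tfrac12\varphi^2-\tfrac12\psi R_k^\psi\psi
+\mathop{\text{ext}}_\eta\big\{\eta\psi-w_2[\eta]-\varphi\,\omega_k[\eta]\big\}.
\end{equation}
At the stationary point $\varphi=0$ this is quadratic in $\psi$, as claimed. The solution is written in terms of $Z_k^\psi$, so it establishes existence and is not a method of computation.

As a practical example consider the Nambu-Jona-Lasinio (NJL) model \cite{NJL} in its symmetric phase. The pointlike terms are
\begin{equation}
\int_x\Big\{\frac{\bar m^2}{2}\varphi_a\varphi_a
+\bar h\,\varphi_a\bar\psi T_a\psi-\frac{\lambda}{2}(\bar\psi T_a\psi)^2\Big\},
\label{NJL}
\end{equation}
with $T_a=(1,i\gamma_5)$ or $T_a=(1,i\gamma_5\vec\tau)$. The kernel $b_a=\alpha_k\bar\zeta T_a\zeta$ adds $2\bar h\alpha_k$ to $\partial_k\lambda$ and $-\bar m^2\alpha_k$ to $\partial_k\bar h$. Denoting the standard loop contributions by $\beta$, we keep $\lambda=0$ with $\alpha_k=-\beta_\lambda/(2\bar h)$ and obtain
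\begin{equation}
\partial_k\bar m^2=\beta_{\bar m^2},\qquad
\partial_k\bar h=\beta_{\bar h}+\frac{\bar m^2}{2\bar h}\beta_\lambda .
\end{equation}
These are the equations of Ref.\ \cite{GW}, now obtained without omitting any connection term. The difference between $\zeta$ and $\psi$ first appears in the flow of the vertices $\varphi^2\psi^2$ and $\varphi\psi^4$. For the former it adds
\begin{equation}
\bar m^2\beta_\lambda\;\bar\psi\,(\varphi_aT_a)\,G_\psi\,(\varphi_bT_b)\,\psi ,
\end{equation}
where $G_\psi$ is the regularized fermion propagator. Truncations that retain these vertices have to include such terms.

\subsection{Comparison to dynamical hadronization}

The usual prescription for the model \eqref{NJL} is Eq.\ \eqref{general} with \cite{FPR}
\begin{equation}
v_a(x)=\dot A_k\,\bar\psi(x)T_a\psi(x).
\label{standard}
\end{equation}
Consider any finite lattice. Start from the Hubbard-Stratonovich weight, given by Eq.\ \eqref{NJL} with $\lambda=0$, $\bar m^2>0$ and $\bar h\neq0$, and with finite cutoffs. Let $R^\varphi$ be proportional to $\delta_{ab}$. Let the fermion kinetic matrix $\mathcal K$, including $R^\psi$, have no on-site part, as is the case when it is odd in momentum.

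\emph{For $\dot A_\Lambda\neq0$ the term $D_\epsilon(Z_\Lambda v_\epsilon)$ in Eq.\ \eqref{generalZ} has no continuation to an entire function of $j$.} It follows that no operator whose expectation value converges absolutely for all real $j$ has the expectation value \eqref{standard}, even on an open set of sources. It also follows that the flow cannot be generated by any $\partial_k\rho_k$ with the integrability of a weight.

For the proof we set $\bar h=1$ by rescaling. Let $r\ge2$ be the even number of components of $\psi$ per site, and $n_\varphi$ the number of meson components. The matrix $T(s)=s_aT_a$ obeys
\begin{equation}
\det T(s)=(s^2)^{r/2},\quad
\text{adj}\,T(s)=\frac1rT_a^\dagger\frac{\partial}{\partial s_a}(s^2)^{r/2},
\label{Clifford}
\end{equation}
where adj denotes the adjugate. Put $\Delta=(\bar m^2+R^\varphi)^{-1}$ and $s=\Delta j$. Let $\mathbb E$ be the Gaussian average over $\xi$ with covariance $\Delta$. Integration over the fermions gives
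\begin{equation}
Z_\Lambda\propto e^{\frac12j\Delta j}\big(z+\bar\eta\mathcal B\eta+\dots\big),
\end{equation}
with the polynomials
\begin{eqnarray}
\nonumber
z(s)&=&\mathbb E\det\big(\mathcal K+T(s+\xi)\big),\\
\mathcal B(s)&=&\mathbb E\,\text{adj}\big(\mathcal K+T(s+\xi)\big).
\end{eqnarray}
To lowest order $\psi=\mathcal B\eta/z$ and $\bar\psi=\bar\eta\mathcal B/z$. Fix a site $x$. Apart from the Gaussian and a nonzero constant, the coefficient of $\bar\eta_x\cdots\eta_x$ in $D_\epsilon(Z_\Lambda v_\epsilon)$ is
\begin{equation}
F=\sum_{y,a}\Big[\bar m^2s_{ya}-\sum_{y'}(R^\varphi\Delta)_{yy'}
\frac{\partial}{\partial s_{y'a}}\Big]\frac{\mathcal B_{xy}T_a\mathcal B_{yx}}{z}.
\end{equation}
This is a rational function. If it were entire, it would be a polynomial.

We reduce the question to a single site by scaling $s_y\to us_y$ for all $y\neq x$ and letting $u\to\infty$. Let $q$ be the total number of components of $\psi$ on these sites, and $w=\prod_{y\neq x}(s_y^2)^{r/2}$. Expansion of the determinant and the cofactors gives
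\begin{eqnarray}
\nonumber
z&=&u^qw\,z_0(s_x)+O(u^{q-1}),\\
\mathcal B_{xx}&=&u^qw\,\mathcal B_0(s_x)+O(u^{q-1}).
\end{eqnarray}
By Eq.\ \eqref{Clifford}, $z_0=\mathbb E\,[(s_x+\xi_x)^2]^{r/2}$ and $\mathcal B_0=T_a^\dagger\partial_az_0/r$. For $y\neq x$ the blocks $\mathcal B_{xy}$ and $\mathcal B_{yx}$ are $O(u^{q-1})$, because their cofactors lack a row or a column that carries $u$. Thus $u^{-q}F\to wF_0$ wherever $wz_0\neq0$, with
\begin{equation}
F_0=\sum_a(\bar m^2s_{xa}-\kappa\,\partial_a)\frac{\mathcal B_0T_a\mathcal B_0}{z_0}
\end{equation}
and $\kappa=(R^\varphi\Delta)_{xx}$. If $F$ were a polynomial, so would be its leading coefficient in $u$, and hence $F_0$.

The function $z_0$ is rotation invariant. On the line $s_x=(t,0,\dots,0)$ we write $z_0=g(t)$, so that $\mathcal B_0=g'(t)/r$. Then
\begin{equation}
F_0=\frac{\kappa\,g'^3}{r^2g^2}+\frac{\bar m^2t\,g'^2}{r^2g}
+\kappa\,\frac{\text{polynomial}}{g}.
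\label{poles}
\end{equation}
The polynomial $g$ has degree $r$ and $g(0)>0$. It therefore has a complex zero $t_0\neq0$. Applying the Gaussian average to Euler's identity for $(s^2)^{r/2}$ yields
\begin{equation}
\Delta_{xx}\Big(g''+\frac{n_\varphi-1}{t}\,g'\Big)+t\,g'=r\,g .
\end{equation}
This equation is regular at $t_0$, so $g'(t_0)=0$ would force $g$ to vanish identically. The zero is therefore simple. Eq.\ \eqref{poles} has a double pole at $t_0$ if $\kappa\neq0$, and a simple pole if $\kappa=0$. This proves the statement. Additional terms in $v$ that are constant or linear in $\varphi$ give entire contributions and cannot cancel the pole.

This result concerns the microscopic interpretation of the prescription \eqref{standard}, for the stated initial condition. It does not contradict constructions of the operator order by order in an expansion. Nor does it imply that observables computed with Eq.\ \eqref{standard} are wrong. For $R_k^\varphi>0$, the term $D_\epsilon(Z_kv_\epsilon)$ multiplied by $\exp\{-\frac12j(R_k^\varphi)^{-1}j\}$ is a total derivative. It drops out of the integral over real $j$ if the solution is regular there and boundary terms vanish. This is Wegner's invariance \cite{Wegner}, whose relation to Eq.\ \eqref{general} is discussed in Ref.\ \cite{Complex}. That argument relies on global properties of the solution that have to be established separately. For admissible kernels, Eq.\ \eqref{marginal} holds without such assumptions.

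To summarize, specifying the change of the composite field through the sources keeps the flow of the partition function linear. The one-loop form and the functional integral of Ref.\ \cite{FW} then extend to composite operators with arbitrary scale dependence, and purely fermionic vertices of every order can be absorbed. Their effect is transferred to vertices with boson legs, which we have not attempted to eliminate. In existing computations the scheme can be adopted by replacing $\psi$ with $\zeta$ in the hadronization kernel and using Eq.\ \eqref{minimal}. Whether this also improves the convergence of truncations remains to be tested.

\end{document}
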